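\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\YY}{\mathbb Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\sn}{\mathsf n}
\newcommand{\sD}{\mathsf D}
\newcommand{\sN}{\mathsf N}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
\newcommand{\eps}{\varepsilon}
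\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[General Ericksen-Leslie Model]{Nematic liquid crystals: a short proof of strong well-posedness for general stress tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hieber, Li and Wilke proved local strong well-posedness, in time-weighted $L_p$-spaces, of the incompressible Ericksen-Leslie system with general Leslie stress, anisotropic elasticity and the natural nonlinear boundary condition for the director. A simpler proof of their theorem is given. The principal part of the system is written in terms of two positive definite matrices. Its maximal regularity is derived from one coercivity inequality, by means of the Lax-Milgram lemma on the half-line and an elementary bound for exponential sums. A contraction with frozen coefficients then solves the nonlinear problem.

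The proof needs only the positivity of the elastic energy, so the additional restrictions on the Frank coefficients are removed. Parodi's relation is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

The continuum theory of Ericksen \cite{Eri62} and Leslie \cite{Les68} describes a nematic liquid crystal by a velocity $u$ and a unit vector field $d$, the director. Elasticity enters through the Oseen-Frank energy
\begin{equation}\label{eq:OF}
\psi=k_1(\diver d)^2+k_2(d\cdot\curl d)^2+k_3|d\times\curl d|^2+(k_2+k_4)[\tr(\nabla d)^2-(\diver d)^2],
\end{equation}
and viscosity through the Leslie stress. The latter contains $\partial_td$, so the equations for $u$ and $d$ are coupled at highest order.

Simplified systems were analyzed by Lin and Liu \cite{LL95}. For energy methods in the presence of the Leslie stress see \cite{WZZ13,WXL13}, and for anisotropic elasticity in $\R^3$ without Leslie stress see \cite{HLX14}. Hieber and Pr\"uss \cite{HP17} used maximal $L_p$-regularity to treat general Leslie stress and isotropic elasticity in bounded domains. More recent work in bounded domains concerns nematic electrolytes with isotropic elasticity \cite{DLS26}, and a penalized stochastic system without Leslie stress \cite{WF26}.

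The problem with general Leslie stress and anisotropic elasticity was solved by Hieber, Li and Wilke \cite{HLW25}. They impose the natural, nonlinear boundary condition on $d$, and they assume
\begin{equation}\label{eq:F1}
0<\alpha:=k_2+k_4\le\min\{k_1,k_2,k_3\}
\end{equation}
together with
\begin{equation}\label{eq:F2}
9k_3>k_1\quad\text{or}\quad 2|k_1-k_3|<\min\{k_2,k_3\}.
\end{equation}
Theirs is the only proof known to us. It computes the Ericksen operator, determines the eigenvalues of the symmetric part of its symbol, and verifies two Lopatinskii-Shapiro conditions. The half-space and localization methods for generalized Stokes systems from \cite{BP07,PS16} are then adapted to a Schur complement. The nonlinear boundary condition is handled by nonautonomous linear theory in fractional trace spaces, following \cite{DSS24}.

The purpose of this article is to give a simpler proof. It rests on three observations.

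First, the equations may be changed freely off the sphere $|d|=1$. For a suitable choice, the principal part is determined by a positive definite matrix $M$ and a symmetric positive definite matrix $K$, and the boundary condition is the conormal one for $K$. No further structure is used, and \eqref{eq:F2} does not arise. The pairs $(M,K)$ form a convex set containing $(I,I)$, for which the system splits into the Stokes and heat equations. Hence only an a priori estimate is needed.

Secondly, for $p>2$ the half-space estimate follows from the energy estimate. At frequencies of size one, the Lax-Milgram lemma bounds the Poisson kernel in $L_2(\R_+)$. The kernel is an exponential sum of bounded order in the normal variable $y$, and this alone implies the pointwise bound $C(1+y)^{-1/2}$. Such slow decay suffices for $p>2$, while the theorem only concerns $p>5$.

Thirdly, boundary data are measured by their extensions to the domain. With this norm, one autonomous linear problem is enough for the contraction argument.

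Several ingredients are borrowed. The dissipation identity and the idea of testing with $(u,\lambda d)$ are due to Hieber and Pr\"uss \cite{HP17}, and they are central in \cite{HLW25}. Identity \eqref{eq:HKL} goes back to \cite{HKL86}. Recovering $|d|=1$ from a scalar equation is standard, see \cite{WZZ13,HP17,HLW25}. The passage from holomorphic symbols to $L_p$-estimates, through Volevich's trick and a kernel of degree $-1$, follows Shibata and Shimizu \cite{SS12} and Kajiwara \cite{Kaj22}, who work with explicit solution formulas. Lemma \ref{lem:exp}, which replaces such formulas here, is a simple case of Tur\'an's power sum method \cite{Tur84}. The pressure is treated in the localization as in \cite{BP07,PS16}. No result of \cite{HLW25} and no theorem on coupled or generalized Stokes systems is used. The classical results we do use are listed in Section \ref{sec:FA}.

Section \ref{sec:model} contains the model and the main results. The matrices $M$ and $K$ are introduced in Section \ref{sec:tensors}, and the system is rewritten in Section \ref{sec:FA}. Section \ref{sec:symbol} bounds the Poisson kernel, Section \ref{sec:MR} proves maximal regularity, and Section \ref{sec:proofs} completes the proofs.

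We write $v\in L_{p,\mu}((0,T);X)$ if $t^{1-\mu}v\in L_p((0,T);X)$, and $H^1_{p,\mu}$ is the corresponding Sobolev space. Our conventions are $\nabla d=(\partial_jd_i)_{ij}$, $(\diver S)_i=\sum_j\partial_jS_{ij}$ and $(a\otimes b)_{ij}=a_ib_j$. The Hermitian product of vectors or matrices is $(\cdot|\cdot)$, the product $a\cdot b$ is bilinear, and $\nu$ is the outer unit normal.

\section{The model and Main Results}\label{sec:model}

Let $\Omega\subset\R^3$ be a bounded domain with $C^3$-boundary, and let $\rho>0$ be the constant density. Set $\cD_t=\partial_t+u\cdot\nabla$ and $P_d=I-d\otimes d$, and let $D$ and $V$ be the symmetric and skew-symmetric parts of $\nabla u$. We write $\psi=\psi(d,G)$, where $G$ stands for $\nabla d$. The system is
\begin{equation}\label{eq:EL}
\left\{\begin{aligned}
\rho\cD_tu+\nabla\pi&=\diver(2\mu_sD+S_E+S_L),\qquad \diver u=0&&\text{in }\Omega,\\
\gamma\cD_td-\mu_VVd-\mu_DP_dDd&=\rho P_d(\diver\partial_G\psi-\partial_d\psi)&&\text{in }\Omega,\\
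u=0,\qquad P_d(\partial_G\psi)\nu&=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Here $S_E=-\rho\,\partial_G\psi[\nabla d]^\sT$ is the Ericksen stress. With
\begin{equation}\label{eq:n}
\sn=\mu_VVd+\mu_DP_dDd-\gamma\cD_td,
\end{equation}
the Leslie stress is
\begin{equation}\label{eq:SL}
\begin{split}
S_L={}&\frac{\mu_D+\mu_V}{2\gamma}\,\sn\otimes d+\frac{\mu_D-\mu_V}{2\gamma}\,d\otimes\sn+\frac{\mu_P}{\gamma}(\sn\otimes d+d\otimes\sn)\\
&+\frac{\gamma\mu_L+\mu_P^2}{2\gamma}(P_dDd\otimes d+d\otimes P_dDd)+\mu_0(Dd|d)\,d\otimes d.
\end{split}
\end{equation}
We make the following assumptions.
\begin{itemize}
\item[(R)] The coefficients $\gamma,\mu_s,\mu_V,\mu_D,\mu_P,\mu_L,\mu_0$ are smooth functions of $(d,\nabla d)$.
\item[(P)] $\mu_s>0$, $\gamma>0$, $\mu_L\ge0$ and $\mu_0\ge0$.
\item[(E)] $\psi(d,G)$ is a quadratic form in $G$ with coefficients smooth in $d$, and $\psi(d,G)>0$ whenever $|d|=1$, $G\ne0$ and $G^\sT d=0$.
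\end{itemize}
Throughout, $1<p<\infty$ and
\begin{equation}\label{eq:pmu}
\frac12+\frac5{2p}<\mu\le1,
\end{equation}
so that $p>5$. Let $X_\mu$ be the space of all $z=(u,d)\in W_p^{2\mu-2/p}(\Omega)^3\times W_p^{2\mu+1-2/p}(\Omega)^3$ with $\diver u=0$ and $u|_{\partial\Omega}=0$. The set of compatible initial data is
\[
\cM_\mu=\{(u,d)\in X_\mu:\ |d|=1\text{ in }\Omega,\ P_d\,\partial_G\psi(d,\nabla d)\nu=0\text{ on }\partial\Omega\}.
\]
The solution space $\EE_\mu(T)$ consists of all $z=(u,d)$ with $\diver u=0$, $u|_{\partial\Omega}=0$ and
\begin{align*}
u&\in\GG(T):=H^1_{p,\mu}((0,T);L_p(\Omega)^3)\cap L_{p,\mu}((0,T);H^2_p(\Omega)^3),\\
d&\in H^1_{p,\mu}((0,T);H^1_p(\Omega)^3)\cap L_{p,\mu}((0,T);H^3_p(\Omega)^3).
\end{align*}

\begin{theorem}\label{thm:main}
Assume \textup{(R), (P), (E)} and \eqref{eq:pmu}. For every $z_0\in\cM_\mu$ there is $T>0$ such that \eqref{eq:EL} has a unique solution
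\[
(u,d)\in\EE_\mu(T),\qquad\nabla\pi\in L_{p,\mu}((0,T);L_p(\Omega)^3)
\]
with initial value $z_0$. It satisfies $|d|=1$ on $[0,T]\times\Omega$ and extends to a maximal interval of existence $[0,T_+(z_0))$.
\end{theorem}

\begin{remarks}
a) Since $|\nabla d|^2=\tr(\nabla d)^2+|\curl d|^2$, for $|d|=1$ the energy \eqref{eq:OF} equals
\begin{equation}\label{eq:HKL}
\alpha|\nabla d|^2+(k_1-\alpha)(\diver d)^2+(k_2-\alpha)(d\cdot\curl d)^2+(k_3-\alpha)|d\times\curl d|^2.
\end{equation}
Thus \eqref{eq:F1} implies (E). The boundary condition in $\cM_\mu$ is condition (B) of \cite{HLW25}. Hence Theorems \ref{thm:main} and \ref{thm:dep} contain the two main results of \cite{HLW25}. They also cover, for example, $(k_1,k_2,k_3,k_4)=(10,1,1,0)$, where \eqref{eq:F2} fails. Condition (E) is the positivity expressed by the strict Ericksen inequalities \cite{Eri66}.

b) The choice of conventions does not matter. Condition \eqref{eq:F1} still implies (E) if the coefficients of the second and third terms of \eqref{eq:OF} are interchanged; both labelings occur in \cite{HLW25}. Transposing the conventions for $\nabla$ and $\diver$ changes the sign of $\mu_V$, which is unrestricted. Of $S_E$ we use only that it is a smooth function of $(d,\nabla d)$.
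\end{remarks}

\begin{theorem}\label{thm:dep}
In the situation of Theorem \ref{thm:main}, let $0<T<T_+(z_0)$. Then $T_+>T$ on a neighborhood of $z_0$ in $\cM_\mu$. On this neighborhood, the map from the initial value to $((u,d),\nabla\pi)\in\EE_\mu(T)\times L_{p,\mu}((0,T);L_p(\Omega)^3)$ is continuous.
\end{theorem}

\section{The Leslie and Ericksen tensors}\label{sec:tensors}

For $d\ne0$ let $\Pi_d=I-|d|^{-2}d\otimes d$ be the orthogonal projection onto $d^\perp$. Given $G\in\R^{3\times3}$, define a linear map on $\R^{3\times3}\times\R^3$ by
\[
M(d,G)(X,N)=\rho^{-1}(\mu_sX+S_L,\,-\sn).
\]
Here $\sn$ and $S_L$ are given by \eqref{eq:n} and \eqref{eq:SL} with $(X,N,G,\Pi_d)$ in place of $(\nabla u,\cD_td,\nabla d,P_d)$, and with $\Pi_d\sn$ in place of $\sn$ in \eqref{eq:SL}. Define a linear map on $\R^{3\times3}$ by
\[
K(d)G=\Pi_d\,(\partial_G\psi)(d,\Pi_dG)+(I-\Pi_d)G.
\]
Both maps depend smoothly on their arguments for $d\ne0$.

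\begin{lemma}\label{lem:pos}
Let $|d|=1$. Then $(M(d,G)Y|Y)>0$ for all $Y\ne0$, and $K(d)$ is symmetric and positive definite.
\end{lemma}

\begin{proof}
Let $Y=(X,N)$ and $b=\mu_VVd+\mu_D\Pi_dDd$, so that $b\perp d$ and $\gamma N=b-\sn$. The first two terms of \eqref{eq:SL} contribute $(\sn|b)/\gamma$ to $(S_L|X)$, while $-(\sn|N)=(|\sn|^2-(\sn|b))/\gamma$. Adding the remaining terms, we obtain
\[
\rho(MY|Y)=\mu_s|X|^2+\gamma^{-1}|\sn+\mu_P\Pi_dDd|^2+\mu_L|\Pi_dDd|^2+\mu_0(Dd|d)^2.
\]
By (P) this is positive unless $X=0$ and $\sn=-\gamma N=0$. Next, $K(d)G$ is the gradient of the quadratic form $G\mapsto\psi(d,\Pi_dG)+\frac12|(I-\Pi_d)G|^2$, which is positive definite by (E).
\end{proof}

\section{Functional analytic setting}\label{sec:FA}

\subsection{Norms and classical results}
For $0<T\le\infty$ and a parameter $\sigma\ge1$ we set
\[
\|v\|_j=\|e^{-\sigma t}v\|_{L_{p,\mu}((0,T);H^j_p)},\qquad
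\|z\|_\EE=\|\partial_tu\|_0+\|u\|_2+\|\partial_td\|_1+\|d\|_3 .
\]
The exponential matters only for $T=\infty$, where we define $\EE_\mu(\infty)$ and $\GG(\infty)$ by means of these norms. For finite $T$ we take $\sigma=1$. Let ${}_0\EE(T)$ be the space of all $z\in\EE_\mu(T)$ with $z(0)=0$. For boundary data we use the quotient norm
\[
[g]=\inf\{\|\partial_t\tilde g\|_0+\|\tilde g\|_2:\ \tilde g\in\GG(T),\ \tilde g(0)=0,\ \tilde g|_{\partial\Omega}=g\}.
\]
Let $\PP$ be the Helmholtz projection, and let $\YY(T)$ be the Banach space of all $(f,k,g)$ with $f=\PP f$ and $\|f\|_0+\|k\|_1+[g]<\infty$. We extend $\nu$ to a field in $C^2(\overline\Omega)$.

Besides the Sobolev, trace, interpolation and Calder\'on-Zygmund inequalities, we use the following four facts.

\begin{itemize}
\item[(i)] \emph{The weighted Marcinkiewicz theorem} \cite{Kur80}, see also \cite{FHL20}. For a smooth function $m$ on $(\R\setminus\{0\})^n$ let
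\[
|m|_*(\zeta)=\max_{\beta\in\{0,1\}^n}|\zeta^\beta\partial^\beta m(\zeta)|.
\]
Then $m$ is a Fourier multiplier on $L_p(\R\times\R^{n-1},|t|^{(1-\mu)p}dt\,dx)$ of norm at most $C\sup|m|_*$. (The weight satisfies the $A_p$-condition over rectangles.)

\item[(ii)] \emph{The Neumann problem} \cite[Chapter 2]{Gri85}, \cite[Section 7.4]{PS16}. The projection $\PP$ is bounded on $L_p(\Omega)^3$ and on $H^2_p(\Omega)^3$. If $1<q<\infty$ and $\vartheta\in L_q(\Omega)$ has mean zero, then $\Delta\phi=\vartheta$, $\partial_\nu\phi=0$ has a solution with $\|\phi\|_{H^2_q}\le C\|\vartheta\|_{L_q}$.

\item[(iii)] \emph{The Stokes and heat equations} \cite[Sections 6.3 and 7.3]{PS16}. For large $\sigma$ and $(f,k,0)\in\YY(\infty)$ there is $(u,d)\in{}_0\EE(\infty)$ with $\partial_tu-\PP\Delta u=f$, $\partial_td-\Delta d=k$ and $\partial_\nu d=0$.

\item[(iv)] \emph{Temporal traces} \cite{PS04}, \cite[Sections 3.4 and 7.3]{PS16}. For finite $T$ we have $\EE_\mu(T)\hookrightarrow C([0,T];X_\mu)$ and $\GG(T)\hookrightarrow C([0,T];W_p^{2\mu-2/p})$. The trace at $t=0$ has a bounded linear right inverse $E:X_\mu\to\EE_\mu(1)$. On $\{g\in W_p^{2\mu-2/p}:g|_{\partial\Omega}=0\}$ it has a bounded linear right inverse $E'$ with values in $\{g\in\GG(1):g|_{\partial\Omega}=0\}$.
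\end{itemize}

Let $T\le1$ and $v(0)=0$. H\"older's inequality gives $\|v(t)\|_{L_p}\le Ct^{\mu-1/p}\|\partial_tv\|_0$, hence $\|v\|_0\le CT\|\partial_tv\|_0$. Therefore the formula
\begin{equation}\label{eq:ext}
v(t)=(3-2t/T)\,v(2T-t)\quad\text{for }T<t<3T/2,\qquad v(t)=0\quad\text{for }t\ge 3T/2
\end{equation}
extends elements of $\GG(T)$ and $\EE_\mu(T)$ with zero initial value to $\R_+$, with bounds independent of $T$. In particular, the norm of ${}_0\EE(T)\hookrightarrow C([0,T];X_\mu)$ is bounded independently of $T$. By \eqref{eq:pmu}, $X_\mu$ embeds compactly into $C^1(\overline\Omega)\times C^2(\overline\Omega)$. Ehrling's lemma and the bound for $\|v(t)\|_{L_p}$ thus yield
\begin{equation}\label{eq:small}
|z|_\infty:=\sup_{t\le T}\|z(t)\|_{C^1\times C^2}\le o(1)\|z\|_\EE\quad\text{as }T\to0,\text{ uniformly in }z\in{}_0\EE(T).
\end{equation}

\subsection{An equivalent system}
For nowhere vanishing $d$, consider the problem
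\begin{equation}\label{eq:EL2}
\left\{\begin{aligned}
\partial_tu-\diver\Sigma+\nabla\pi/\rho&=F_u,\qquad\diver u=0&&\text{in }\Omega,\\
H-\diver(K(d)\nabla d)&=F_d&&\text{in }\Omega,\\
u=0,\qquad(K(d)\nabla d)\nu&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $(\Sigma,H)=M(d,\nabla d)(\nabla u,\partial_td)$. With $(\Sigma',H')=M(d,\nabla d)(0,u\cdot\nabla d)$, the right sides are
\begin{align*}
F_u&=-u\cdot\nabla u+\rho^{-1}[\nabla u]^\sT\nabla\mu_s+\diver(\Sigma'+\rho^{-1}S_E),\\
F_d&=-H'+\Pi_d\big(\diver[(\partial_G\psi)(d,\Pi_d\nabla d)]-\partial_d\psi(d,\nabla d)\big)+\frac d{|d|}\Delta|d|-\diver(K(d)\nabla d).
\end{align*}
Since $(I-\Pi_d)\nabla d=\frac d{|d|}\otimes\nabla|d|$, the second derivatives in $F_d$ cancel. Thus $F_d$ is a smooth function of $(u,d,\nabla d)$, and $F_u$ is a smooth function of $(u,\nabla u,d,\nabla d,\nabla^2d)$.

\begin{lemma}\label{lem:equiv}
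Let $z\in\EE_\mu(T)$, $T<\infty$, with $|d(0)|=1$. Then $z$ solves \eqref{eq:EL} if and only if $d$ vanishes nowhere and $z$ solves \eqref{eq:EL2}. In this case $|d|\equiv1$.
\end{lemma}

\begin{proof}
If $|d|\equiv1$, then $\Pi_d=P_d$, $\Pi_d\nabla d=\nabla d$ and $\Pi_d\sn=\sn$. As $\diver(\mu_s[\nabla u]^\sT)=[\nabla u]^\sT\nabla\mu_s$, the two systems then coincide. It remains to show that each of them forces $|d|\equiv1$. Recall that $|z|_\infty<\infty$.

For \eqref{eq:EL} put $\varphi=|d|^2-1$, so that $P_dd=-\varphi d$. Multiplying the director equation by $d$ gives $\cD_t\varphi=c\varphi$ with a bounded function $c$. For \eqref{eq:EL2} put $\varphi=|d|-1$. Multiplying the director equation and its boundary condition by $d/|d|$ gives $\cD_t\varphi=(\rho/\gamma)\Delta\varphi$ and $\partial_\nu\varphi=0$. Here $\rho/\gamma$ has a positive lower bound and a bounded gradient. In both cases, testing with $\varphi$ yields $\frac d{dt}\|\varphi\|_{L_2}^2\le C\|\varphi\|_{L_2}^2$. Hence $\varphi=0$.
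\end{proof}

\section{Properties of the linearized operator}\label{sec:symbol}

For $\Lambda\ge1$ let $\cC_\Lambda$ be the set of pairs of real linear maps, $M$ on $\R^{3\times3}\times\R^3$ and $K$ on $\R^{3\times3}$, such that
\[
|M|,|K|\le\Lambda,\qquad K=K^\sT,\qquad(MY|Y)\ge\Lambda^{-1}|Y|^2,\qquad(KG|G)\ge\Lambda^{-1}|G|^2 .
\]
This set is compact, convex and invariant under rotations of $\R^3$, and it contains $(I,I)$. We study the linear system
\begin{equation}\label{eq:lin}
\begin{gathered}
\partial_tu-\diver\Sigma+\nabla\pi=f,\qquad\diver u=0,\qquad H-\diver(K\nabla d)=k,\\
\text{where }(\Sigma,H)=M(\nabla u,\partial_td).
\end{gathered}
\end{equation}
The quantity to be estimated is
\[
Q(u,d)=(\nabla^2u,\nabla\partial_td,\nabla^3d).
\]
In this section $(M,K)\in\cC_\Lambda$ is constant, and the bounds for \eqref{eq:lin} depend only on $\Lambda$.

\subsection{Coercivity}
The energy estimate tests \eqref{eq:lin} with $(u,\lambda d)$, where $\lambda$ is the Laplace variable. We add a small multiple of $(\lambda u,d)$.

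\begin{lemma}\label{lem:coer}
There are $\eps,c>0$ with the following property. Let $\real\lambda\ge0$, $r\ge0$ and $|\lambda|+r^2=1$. Let $u,d\in\CC^3$ and $X,G\in\CC^{3\times3}$ satisfy $|X|\ge r|u|$ and $|G|\ge r|d|$, and put $(\Sigma,H)=M(X,\lambda d)$. Then
\begin{multline*}
\real\Big\{(1+\eps\bar\lambda)\big[\lambda|u|^2+(\Sigma|X)\big]+(\eps+\bar\lambda)\big[(H|d)+(KG|G)\big]\Big\}\\
\ge c\,(|u|^2+|X|^2+|d|^2+|G|^2).
\end{multline*}
\end{lemma}

\begin{proof}
Let $Y=(X,\lambda d)$. From $|\lambda|+r^2=1$ we get $|u|\le|\lambda u|+|Y|$ and $|d|\le|Y|+|G|$. The left side equals
\[
(\real\lambda+\eps|\lambda|^2)|u|^2+\real(MY|Y)+(\eps+\real\lambda)(KG|G)+\eps\real\big[\bar\lambda(\Sigma|X)+(H|d)\big].
\]
This is at least $\eps|\lambda u|^2+\Lambda^{-1}|Y|^2+\eps\Lambda^{-1}|G|^2-\eps\Lambda|Y|(2|Y|+|G|)$. For small $\eps$, Young's inequality absorbs the last term.
\end{proof}

The symbol of \eqref{eq:lin} is the $7\times7$ matrix $\cL(\lambda,\zeta,\zeta)$, where
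\[
\cL(\lambda,\zeta,\theta)(u,\pi,d)=\big(\lambda u-i\Sigma\zeta+i\pi\theta,\ i\theta\cdot u,\ H+(K(d\otimes\zeta))\zeta\big)
\]
and $(\Sigma,H)=M(iu\otimes\zeta,\lambda d)$.

\begin{corollary}\label{cor:det}
We have $|\det\cL(\lambda,\zeta,\theta)|\ge c>0$ whenever $\real\lambda\ge0$, $\zeta,\theta\in\R^3$ and $|\lambda|+|\zeta|^2=|\theta|=1$. For all $\lambda\in\CC$ and $\xi\in\CC^2$, the polynomial $s\mapsto\det\cL(\lambda,(\xi,s),(\xi,s))$ has degree $12$, and its leading coefficient has modulus at least $c$.
\end{corollary}

\begin{proof}
For an element of the kernel, both square brackets in Lemma \ref{lem:coer} vanish, with $X=iu\otimes\zeta$ and $G=id\otimes\zeta$. So $u=d=0$, and then $\pi=0$. The lower bound follows by compactness. Scaling rows and columns gives $\det\cL(r^2\lambda,r\zeta,r\zeta)=r^{12}\det\cL(\lambda,\zeta,\zeta)$. Hence the degree in $s$ is at most $12$, and the coefficient of $s^{12}$ is $\det\cL(0,e_3,e_3)$.
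\end{proof}

\subsection{The Poisson kernel}
The next lemma turns $L_2$-bounds into pointwise bounds. It allows the characteristic roots to collide and to approach the imaginary axis.

\begin{lemma}\label{lem:exp}
Let $P$ be a monic polynomial of degree $n$ with coefficients bounded by $R$. If $w\in L_2(\R_+)$ and $P(\partial_y)w=0$, then
\[
|w^{(j)}(y)|\le C(n,j,R)\,(1+y)^{-1/2}\|w\|_{L_2(\R_+)},\qquad y\ge0,\ j\ge0.
\]
\end{lemma}

\begin{proof}
Being a square integrable exponential polynomial, $w$ is annihilated by a product $\prod_{l=1}^m(\partial_y-s_l)$ with $m\le n$ and $\real s_l<0$. It is then also annihilated by $\prod_{l=1}^m(T_h-e^{hs_l})$, where $T_hw=w(\cdot+h)$. Since $|e^{hs_l}|\le1$ for $h>0$, expanding this product gives
\[
|w(y)|\le2^n\sum_{l=1}^n|w(y-lh)|,\qquad0<h<y/n.
\]
Averaging over $h$ and using the Cauchy-Schwarz inequality, we find $|w(y)|\le Cy^{-1/2}\|w\|_{L_2}$.

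It remains to note that $|w^{(j)}(y)|\le C\|w\|_{L_2(y+1,y+2)}$ for every solution of $P(\partial_y)w=0$. By translation we may take $y=0$. The norm $\|w\|_{L_2(1,2)}$ is a continuous function of $P$ and of the Cauchy data of $w$ at $0$, and it is positive when these data form a unit vector. The inequality follows by compactness.
\end{proof}

On $\R^3_+=\{(x',y):y>0\}$, where $\nu=-e_3$, we replace $\partial_t$ by $\lambda=\sigma+i\tau$ and $\nabla$ by $(i\xi,\partial_y)$. For $b=(a,b')\in\CC^3\times\CC^3$ this leads to the ordinary boundary value problem
\begin{equation}\label{eq:ode}
\text{\eqref{eq:lin} with }f=k=0\text{ for }y>0,\qquad(u,(K\nabla d)\nu)=b\text{ at }y=0.
\end{equation}

\begin{proposition}\label{pro:poisson}
For $\real\lambda>0$ and $\xi\in\R^2\setminus\{0\}$ there are matrices $\cP(\lambda,\xi,y)$ such that every solution $(u,\pi,d)\in H^2_2\times H^1_2\times H^2_2$ of \eqref{eq:ode} satisfies $Q(u,d)=\cP b$, and
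\begin{equation}\label{eq:poisson}
|\cP|_*\le C\omega^2(1+\omega y)^{-1/2},\qquad\omega=(|\lambda|+|\xi|^2)^{1/2}.
\end{equation}
Here $|\cdot|_*$ refers to the variables $(\tau,\xi_1,\xi_2)$.
\end{proposition}

\begin{proof}
If $(u,\pi,d)$ solves \eqref{eq:ode}, then $(u,r\pi,r^{-1}d)(r\,\cdot)$ solves it for $(r^2\lambda,r\xi)$ and the same $b$. So it suffices to argue near a point $(\lambda^0,\xi^0)$ with $\omega=1$. We allow complex parameters in the polydisc
\[
|\lambda-\lambda^0|<\delta,\qquad\xi=(Z_1\xi_1^0,Z_2\xi_2^0),\quad|Z_j-1|<\delta,
\]
where $\delta>0$ is small and depends only on $\Lambda$. Put $Z=\diag(Z_1,Z_2,1)$ and $\nabla_0=(i\xi^0,\partial_y)$. Then $\nabla\pi=Z\nabla_0\pi$, $\diver u=\diver_0(Zu)$ and $\diver\Sigma=\diver_0(\Sigma Z)$.

\smallskip\noindent
\emph{Step 1: Weak solutions.} Let $\VV=\{v\in H^1_2(\R_+)^3:v(0)=0,\ \diver_0v=0\}$. Multiplying the momentum equation by $Z^{-1}$, we are led to seek $u,d\in H^1_2$ with $\diver u=0$, $u(0)=a$ and
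\begin{equation}\label{eq:weak}
\begin{aligned}
\int_0^\infty\lambda(Z^{-1}u|v)+(Z^{-1}\Sigma Z|\nabla_0v)\,dy&=0&&\text{for all }v\in\VV,\\
\int_0^\infty(H|\eta)+((K\nabla d)Z|\nabla_0\eta)\,dy&=(b'|\eta(0))&&\text{for all }\eta\in H^1_2(\R_+)^3 .
\end{aligned}
\end{equation}
We first lift $a$. The number $\kappa=(\xi_1^2+\xi_2^2)^{1/2}$ is holomorphic in $Z$, and $|\xi^0|/2\le\real\kappa\le|\kappa|\le2|\xi^0|$. With $a'=(a_1,a_2)+ia_3\xi/\kappa$ set
\[
U=-\frac{a_3}\kappa\nabla e^{-\kappa y}+e^{-y}\big((1-y)a',\,-iy\,\xi\cdot a'\big).
\]
Then $U(0)=a$, $\diver U=0$ and $\|\nabla U\|_{L_2}\le C|b|$. The second summand is bounded in $L_2$ by $C|b|$. The first is not, but it is a gradient, so it does not contribute to $\int(Z^{-1}U|v)\,dy$ for $v\in\VV$.

Insert $u=U+Z^{-1}u_1$ with $u_1\in\VV$, and add the two equations \eqref{eq:weak} with the nonzero factors $1+\eps\overline{\lambda^0}$ and $\eps+\overline{\lambda^0}$. This gives an equivalent variational problem for $(u_1,d)$ in the fixed space $\VV\times H^1_2$. Its right side has norm at most $C|b|$. At the center of the polydisc its form is coercive by Lemma \ref{lem:coer}, and on the polydisc the form changes by $O(\delta)$ in norm. The form and the right side are holomorphic in $(\lambda,Z)$. For small $\delta$, the Lax-Milgram lemma therefore yields a unique weak solution, holomorphic in $(\lambda,Z)$, with
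\begin{equation}\label{eq:L2}
\|\nabla u\|_{L_2}+\|d\|_{L_2}\le C|b|.
\end{equation}
Define $\cP$ by $Q(u,d)=\cP b$. For real $Z$, the fields $Z^{-1}v$ with $v\in\VV$ are exactly the solenoidal test functions for $\xi$, so $\cP$ does not depend on the choice of the center. Integration by parts shows that every solution as in the statement is a weak solution.

\smallskip\noindent
\emph{Step 2: Pointwise bounds.} Let $F=Z^{-1}(\diver\Sigma-\lambda u)$. Taking $v=\curl_0\phi$ with $\phi\in C_c^\infty(\R_+)^3$ in \eqref{eq:weak} shows $\curl_0F=0$. Hence $F=\nabla_0\pi$ for the distribution $\pi=-i\xi^0\cdot(F_1,F_2)/|\xi^0|^2$, and $(u,\pi,d)$ solves the differential equations in \eqref{eq:ode}. By Cramer's rule, all its components are annihilated by $\det\cL(\lambda,\zeta,\zeta)$ with $\zeta=(\xi,-i\partial_y)$. By Corollary \ref{cor:det} and \eqref{eq:L2}, Lemma \ref{lem:exp} applies to the entries of $\nabla u$ and $d$. It gives
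\[
|\cP|+|\partial_y\cP|\le C(1+y)^{-1/2}\quad\text{on the polydisc.}
\]
The averages of $\cP$ against test functions of $y$ are holomorphic in $(\lambda,Z)$. By the bound for $\partial_y\cP$, each value $\cP(\cdot,y)$ is a uniform limit of such averages, and so it is holomorphic too. At the center we have $\partial_{Z_j}=\xi_j\partial_{\xi_j}$ and $|\tau|\le1$. Thus Cauchy's inequalities give \eqref{eq:poisson}.
\end{proof}

\section{Maximal regularity for the linearized problem}\label{sec:MR}

We begin with the half-space, where the norms $\|\cdot\|_j$ are taken over $\R_+\times\R^3_+$.

\begin{proposition}\label{pro:half}
Let $(M,K)\in\cC_\Lambda$ be constant. Let $(u,\pi,d)$ solve \eqref{eq:lin} in $\R_+\times\R^3_+$, and let $g$ be a function on this set with $(u,(K\nabla d)\nu)=g$ at $y=0$. Suppose that $u,d,g$ vanish at $t=0$, and that $\|(u,d)\|_\EE$, $\|\nabla\pi\|_0$, $\|\partial_tg\|_0$ and $\|g\|_2$ are finite, also with $(2,1)$ in place of $(p,\mu)$. Then
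\[
\|Q(u,d)\|_0\le C\sD,\qquad\sD=\|f\|_0+\|\nabla k\|_0+\|\partial_tg\|_0+\|\nabla^2g\|_0,
\]
where $C$ depends on $\Lambda,p,\mu$, but not on $\sigma\ge1$.
\end{proposition}

\begin{proof}
Extend all functions by zero to $t<0$, and take norms over $t\in\R$ with the factor $e^{-\sigma t}|t|^{1-\mu}$. A hat denotes the Fourier transform after multiplication by $e^{-\sigma t}$. All transforms exist in $L_2$.

\smallskip\noindent
\emph{Step 1: The full space.} Extend $f$ and $k$ evenly in $y$. With $\varpi=(|\lambda|+|\zeta|^2)^{1/2}$, a solution $(v,q,\eta)$ of \eqref{eq:lin} in $\R\times\R^3$ is given by
\[
(\varpi^2\hat v,|\zeta|\hat q,\varpi^3\hat\eta)=\cL\big(\lambda/\varpi^2,\zeta/\varpi,\zeta/|\zeta|\big)^{-1}(\hat f,0,\varpi\hat k).
\]
The three arguments of $\cL$ have bounded $|\cdot|_*$. By Corollary \ref{cor:det}, so has the inverse matrix. Each entry of $Q$ contains a spatial derivative. Hence each entry of $Q(v,\eta)$ has a transform $m_1\hat f+m_2\zeta_j\hat k$ with $|m_1|_*+|m_2|_*\le C$. Moreover, $\partial_tv$ is the Helmholtz projection in $\R^3$ of $f+\diver\Sigma$, with $\Sigma$ formed from $(v,\eta)$. Thus (i) gives $\|Q(v,\eta)\|_0+\|\partial_tv\|_0\le C\sD$. In particular, $W=g-(v,(K\nabla\eta)\nu)$ satisfies $\|\partial_tW\|_0+\|\nabla^2W\|_0\le C\sD$.

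\smallskip\noindent
\emph{Step 2: The boundary correction.} We now transform in $(t,x')$ only. For almost every $(\tau,\xi)$, the transform of $(u-v,\pi-q,d-\eta)$ is a solution as in Proposition \ref{pro:poisson}, with $b=\hat W(0)$. Two integrations by parts show that
\[
\hat W(0)=\omega^{-1}\int_0^\infty e^{-\omega s}\big[\omega s\,\partial_s^2\hat W(s)+(2-\omega s)\,\omega^2\hat W(s)\big]\,ds .
\]
Define $F$ by $\hat F=(\partial_s^2\hat W,\omega^2\hat W)$. Applying (i) to $|\lambda|/\lambda$, we get $\|F\|_0\le C\sD$. The transform of $Q(u-v,d-\eta)$ at height $y$ equals $\cP\hat W(0)=\int_0^\infty m(y,s)\hat F(s)\,ds$, where, by \eqref{eq:poisson} and the product rule,
\[
|m(y,s)|_*\le C(1+\omega y)^{-1/2}\,\omega e^{-\omega s/2}\le Cs^{-1/2}(s+y)^{-1/2}.
\]
We apply (i) for fixed $y$ and $s$, substitute $s=ry$, and use Minkowski's inequality. This gives
\[
\|Q(u-v,d-\eta)\|_0\le C\|F\|_0\int_0^\infty r^{-1/2-1/p}(1+r)^{-1/2}\,dr .
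\]
The integral is finite because $2<p<\infty$.
\end{proof}

We return to $\Omega$. Let $M\in C^1(\overline\Omega)$ and $K\in C^2(\overline\Omega)$, with $(M(x),K(x))\in\cC_\Lambda$ for all $x$. With $(\Sigma,H)$ as in \eqref{eq:lin}, define
\[
Lz=\big(\partial_tu-\PP\diver\Sigma,\ H-\diver(K\nabla d),\ (K\nabla d)\nu|_{\partial\Omega}\big).
\]

\begin{theorem}\label{thm:MR}
For $0<T\le1$ the map $L:{}_0\EE(T)\to\YY(T)$ is an isomorphism, and $\|L^{-1}\|$ is bounded independently of $T$.
\end{theorem}

\begin{proof}
In Steps 1--3 we take $T=\infty$ and prove that, for large $\sigma$,
\begin{equation}\label{eq:apriori}
\sN:=\|z\|_\EE\le C\sD,\qquad\sD:=\|Lz\|_\YY,\qquad z\in{}_0\EE(\infty).
\end{equation}
The constants depend on the coefficients only through $\Lambda$, $\|M\|_{C^1}$ and $\|K\|_{C^2}$, and they do not depend on $\sigma$. By density we may assume that $z$ vanishes for large $t$. As $\mu>1/2+1/p$, the space $L_{p,\mu}$ embeds into $L_2$ on bounded intervals. This will ensure the $L_2$-hypotheses of Proposition \ref{pro:half}.

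Write $Lz=(f,k,g)$. Extend $g$ to $\Omega$ so that it vanishes at $t=0$ and for large $t$, and $\|\partial_tg\|_0+\|g\|_2\le2\sD$. Define $\pi$ with mean zero by $\nabla\pi=(I-\PP)\diver\Sigma$. Then \eqref{eq:lin} holds and $\|\nabla\pi\|_0\le C\sN$. Since $\partial_tu=f+\PP\diver\Sigma$, we also have
\begin{equation}\label{eq:N}
\sN\le C(\|Qz\|_0+\sR+\sD),\qquad\sR:=\|u\|_1+\|d\|_2+\|\partial_td\|_0+\|\pi\|_0 .
\end{equation}

\smallskip\noindent
\emph{Step 1: Lower order terms.} We claim that for every $\eps>0$,
\begin{equation}\label{eq:R}
\sR\le\eps\sN+C_\eps\sD\qquad\text{if }\sigma\ge\sigma_\eps .
\end{equation}
Applying (i) to $\sigma/(\sigma+i\tau)$ gives $\|z\|_0\le C\sN/\sigma$. By interpolation, $\|u\|_1+\|d\|_2$ obeys a bound of the form \eqref{eq:R}. The block of $M$ taking $\partial_td$ to $H$ is positive definite, so the director equation yields
\[
\|\partial_td\|_0+\|\Sigma\|_0\le C(\|u\|_1+\|d\|_2+\sD).
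\]
For the pressure, take $\vartheta\in L_{p'}(\Omega)$ and $\phi$ as in (ii). Then
\[
\int_\Omega\pi\vartheta=-\int_\Omega\diver\Sigma\cdot\nabla\phi=\int_\Omega(\Sigma|\nabla^2\phi)-\int_{\partial\Omega}\Sigma\nu\cdot\nabla\phi .
\]
By duality and the trace inequality, $\|\pi\|_0\le\eps\|\Sigma\|_1+C_\eps\|\Sigma\|_0$ for every $\eps>0$. As $\|\Sigma\|_1\le C\sN$, this proves \eqref{eq:R}.

\smallskip\noindent
\emph{Step 2: Localization.} For small $r>0$, cover $\overline\Omega$ by finitely many balls of radius at most $r$, each contained in $\Omega$ or centered on $\partial\Omega$. Choose nonnegative $\chi_j\in C^3(\overline\Omega)$, supported in these balls, with $\sum_j\chi_j^p=1$. Fix one ball, with center $x_0$ and cutoff $\chi$. After a rigid motion, $\Omega$ is given in the ball by $x_3>h(x')$, where $\|h\|_{C^3}\le C$ and $|\nabla h|\le Cr$. For an interior ball $h$ is constant. With $\Phi(x',y)=(x',y+h(x'))$, define on $\R^3_+$
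\[
v=(\nabla\Phi)^{-1}(\chi u)\circ\Phi,\qquad q=(\chi\pi)\circ\Phi,\qquad\eta=(\chi d)\circ\Phi .
\]
Then $v=0$ at $y=0$, and $\vartheta:=\diver v=(u\cdot\nabla\chi)\circ\Phi$.

Let $\tilde f$ and $\tilde k$ be the result of inserting $(v,q,\eta)$ into the first and third equations of \eqref{eq:lin}, with coefficients frozen at $x_0$. With $n=(\nabla h,-1)/\sqrt{1+|\nabla h|^2}$ put
\[
\tilde g=-(K(x_0)\nabla\eta)e_3+\big[\chi\,(g-(K\nabla d)n)\big]\circ\Phi .
\]
The last term vanishes at $y=0$, so $\tilde g$ extends the conormal derivative of $\eta$. On the ball, $\nabla\Phi-I$, $n+e_3$, $M-M(x_0)$ and $K-K(x_0)$ are $O(r)$. Hence \eqref{eq:lin} and the chain and product rules give
\begin{multline}\label{eq:loc}
\|Q(v,\eta)-(\chi Qz)\circ\Phi\|_0+\|\tilde f\|_0+\|\nabla\tilde k\|_0+\|\partial_t\tilde g\|_0+\|\nabla^2\tilde g\|_0\\
\le Cr\|\chi A\|_0+C_r(\sR+\sD),
\end{multline}
where $A=|Qz|+|\partial_tu|+|\nabla\pi|$ and $C$ is independent of $r$. Indeed, every remaining term of highest order carries the factor $\chi$ and one of the four small factors. Apart from the data, every other term contains only $u,\nabla u,\pi,d,\nabla d,\nabla^2d$ or $\partial_td$. At most three derivatives of $h$ and $\chi$, two of $K$ and one of $M$ occur.

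\smallskip\noindent
\emph{Step 3: The divergence.} The function $\vartheta$ has bounded support and vanishes at $y=0$. Extend it by zero to $\R^3$, let $\phi$ be its Newtonian potential, so that $\Delta\phi=\vartheta$, and put $w=\nabla\phi$. The kernel of $\nabla\Delta^{-1}$ is $O(|x|^{-2})$, which is locally integrable and lies in $L_2\cap L_p$ at infinity. Together with the Calder\'on-Zygmund inequality, this gives
\[
\|w\|_2\le C_r\|u\|_1\le C_r\sR,\qquad\|\partial_tw\|_1\le C_r\|\partial_tu\|_0\le C_r\sN,
\]
and the corresponding $L_2$-norms are finite.

The triple $(v-w,q+\partial_t\phi,\eta)$ solves the frozen system \eqref{eq:lin}, with $\tilde f$ and $\nabla\tilde k$ changed by $O(|\nabla^2w|)$. For any $\ell>0$, its boundary data are extended by $(-e^{-y/\ell}w,\tilde g)$. Sobolev's inequality in the variable $y$ yields $\|e^{-y/\ell}\partial_tw\|_0\le C\ell^{1/p}\|\partial_tw\|_1$. So Proposition \ref{pro:half} and \eqref{eq:loc} imply
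\[
\|\chi Qz\|_0\le Cr\|\chi A\|_0+C_r\ell^{1/p}\sN+C_{r,\ell}(\sR+\sD).
\]
We sum the $p$-th powers over all balls. Since $\sum_j\chi_j^p=1$ and $\|A\|_0\le C\sN$, we obtain from \eqref{eq:N} that
\[
\sN\le(Cr+C_r\ell^{1/p})\sN+C_{r,\ell}(\sR+\sD).
\]
Choosing first $r$, then $\ell$, and then $\eps$ in \eqref{eq:R} small proves \eqref{eq:apriori}.

\smallskip\noindent
\emph{Step 4: Solvability.} Fix a large $\sigma$. Estimate \eqref{eq:apriori} holds uniformly along the segment from $(I,I)$ to $(M,K)$. By the method of continuity, $L:{}_0\EE(\infty)\to\YY(\infty)$ is an isomorphism provided it is onto for $(I,I)$. In that case
\[
Lz=(\partial_tu-\PP\Delta u,\ \partial_td-\Delta d,\ \partial_\nu d).
\]
Given $g\in\GG(\infty)$ with $g(0)=0$, define $\eta$ with mean zero by $\nabla\eta_i=(I-\PP)(g_i\nu)$. By (ii), $(0,\eta)\in{}_0\EE(\infty)$ and $\partial_\nu\eta=g$. After subtracting $(0,\eta)$, surjectivity follows from (iii).

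Now let $T\le1$. Extend $f$ and $k$ by zero and $g$ by \eqref{eq:ext}, solve on $\R_+$, and restrict. This gives a solution with a bound independent of $T$. Finally, if $Lz=0$ on $(0,T)$, testing with $(u,\partial_td)$ gives
\[
\frac12\frac d{dt}\int_\Omega\big(|u|^2+(K\nabla d|\nabla d)\big)+\Lambda^{-1}\int_\Omega\big(|\nabla u|^2+|\partial_td|^2\big)\le0 .
\]
As $z(0)=0$, it follows that $z=0$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proposition}\label{pro:local}
Let $z_0\in\cM_\mu$. There are $T,r>0$ such that for every $a\in\cM_\mu$ with $\|a-z_0\|_{X_\mu}<r$, problem \eqref{eq:EL} has a solution in $\EE_\mu(T)$ with initial value $a$, depending continuously on $a$. Any two solutions with initial value $z_0$ agree near $t=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:equiv} we have to solve $\cG(z)=0$, where, in the notation of \eqref{eq:EL2},
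\[
\cG(z)=\big(\partial_tu-\PP(\diver\Sigma+F_u),\ H-\diver(K(d)\nabla d)-F_d,\ (K(d)\nabla d)\nu|_{\partial\Omega}\big).
\]
This is a continuous map from $\{z\in\EE_\mu(T):z(0)\in\cM_\mu,\ |d|\ge1/2\}$ to $\YY(T)$. For the last component, note that $g=(K(d)\nabla d)\nu\in\GG(T)$ depends continuously on $z$ and that $g(0)$ vanishes on $\partial\Omega$. So $g-E'g(0)$ is an admissible extension of $g|_{\partial\Omega}$.

Let $L$ be the operator with coefficients $M_0=M(d_0,\nabla d_0)\in C^1(\overline\Omega)$ and $K_0=K(d_0)\in C^2(\overline\Omega)$. By Lemma \ref{lem:pos} and compactness of $\overline\Omega$, Theorem \ref{thm:MR} applies to $L$. On the closed unit ball $\BB$ of ${}_0\EE(T)$ consider
\[
\Psi_a(w)=w-L^{-1}\cG(Ea+w).
\]
Below, $o(1)$ refers to $T,r\to0$. By (iv) and \eqref{eq:small}, all $z\in Ea+\BB$ satisfy $\|z\|_\EE\le C$ and $|z-z_0|_\infty=o(1)$, uniformly. In particular $|d|\ge1/2$ for small $T$ and $r$.

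With $(\Sigma_1,H_1)=(M(d,\nabla d)-M_0)(\nabla u,\partial_td)$ and $\Gamma=(K(d)-K_0)\nabla d$, we have
\[
\cG(z)-Lz=\big(-\PP(\diver\Sigma_1+F_u),\ H_1-\diver\Gamma-F_d,\ \Gamma\nu\big).
\]
Let $z_1,z_2\in Ea+\BB$, and let $\delta$ denote the difference of the values at $z_1$ and $z_2$. The maps sending $z(t)$ to $M$, $K$, $F_u$ and $F_d$ are Lipschitz near $z_0$, from $C^1\times C^2$ to $C^1$, $C^2$, $C^0$ and $C^1$, respectively. The product rule and \eqref{eq:small} therefore give
\begin{multline*}
\|\delta(\Sigma_1,H_1)\|_1+\|\delta\Gamma\|_2+\|\delta F_u\|_0+\|\delta F_d\|_1+\|\partial_t\delta\Gamma-(K'(d_1)\partial_t\delta d)\nabla d_1\|_0\\
\le C\big(|z_1-z_0|_\infty\|\delta z\|_\EE+|\delta z|_\infty\big)=o(1)\|\delta z\|_\EE .
\end{multline*}
The term $(K'(d_1)\partial_t\delta d)\nabla d_1$ need not be small in $\Omega$, but it is needed only near $\partial\Omega$. Let $\tilde\nu\in C^2(\overline\Omega)$ be any extension of $\nu$. Using $(\delta\Gamma)\tilde\nu$ as an extension, and the embedding $H^1_p(\Omega)\hookrightarrow L_\infty(\Omega)$, we get
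\[
[(\delta\Gamma)\nu]\le o(1)\|\tilde\nu\|_{C^2}\|\delta z\|_\EE+C\|\tilde\nu\|_{L_p}\|\partial_t\delta d\|_1 .
\]
By a cutoff we may fix $\tilde\nu$ with $\|\tilde\nu\|_{L_p}$ as small as we wish. Since $\|L^{-1}\|$ is bounded independently of $T$, the map $\Psi_a$ has Lipschitz constant at most $1/2$ on $\BB$ for all small $T$ and $r$.

By dominated convergence, $\|\cG(Ez_0)\|_{\YY(T)}\to0$ as $T\to0$. Fix $T$ with $\|\Psi_{z_0}(0)\|_\EE\le1/4$, and then $r$ with $\|\Psi_a(0)\|_\EE\le1/2$. Now $\Psi_a$ is a uniform contraction of $\BB$ and is continuous in $a$. Its fixed point $w$ thus depends continuously on $a$, and $Ea+w$ is the required solution.

Finally, two solutions with initial value $z_0$ both lie in $Ez_0+\BB$ once $T$ is small enough. They then correspond to fixed points of $\Psi_{z_0}$, so they agree on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
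Existence and $|d|\equiv1$ follow from Proposition \ref{pro:local} and Lemma \ref{lem:equiv}. The pressure is determined by
\begin{equation}\label{eq:pressure}
\nabla\pi=\rho(I-\PP)(\diver\Sigma+F_u).
\end{equation}
The time weight is irrelevant away from $t=0$, so by (iv) every solution belongs to $C((0,T];\cM_1)$. We may therefore apply Proposition \ref{pro:local} with $\mu=1$ at any positive time. Two solutions with the same initial value agree near $t=0$, and if they agree up to a time $t_0\in(0,T)$, they agree beyond it. This proves uniqueness. In the same way, a solution on a compact interval extends to a larger one. The union of all solutions is the maximal solution, and its interval of existence is open on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dep}]
Write $z(\cdot\,;a)$ for the solution with initial value $a$. By Proposition \ref{pro:local} there is $t_1\in(0,T)$ such that $a\mapsto z(\cdot\,;a)\in\EE_\mu(t_1)$ is continuous near $z_0$. Then so is $a\mapsto z(t_1;a)\in\cM_1$.

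The orbit $z([t_1,T];z_0)$ is compact in $\cM_1$. Cover it by finitely many of the neighborhoods given by Proposition \ref{pro:local} with $\mu=1$. On their union, the solution map into $\EE_1(t_2)$ is defined and continuous for some $t_2>0$. We may take $t_2=(T-t_1)/m$ with $m\in\mathbb N$. Applying this map $m$ times in succession, and shrinking the neighborhood of $z_0$ at each step, proves the assertion for $(u,d)$. The assertion for $\nabla\pi$ follows from \eqref{eq:pressure}.
\end{proof}

\end{document}
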